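\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ol{\overline}
\def\R{\mathbb{R}}
\begin{document}
\title{Moving crossed cosmic strings:\\ exact spacetimes and a collision theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Letelier-Gal'tsov metric cannot describe straight cosmic strings in generic relative motion, wherever its cuts are placed. We construct a single-valued flat metric which does, for any number of strings of small enough tension and up to any time before their first collision. We then show, for arbitrary positive tensions, that strings which stay apart forever in a complete spacetime with bounded blueshifts are all invariant under one translation, so that the system is static, is parallel, or has a null symmetry.
\end{abstract}

\bigskip

The metric proposed by Letelier and Gal'tsov \cite{letgal} for a system of moving crossed cosmic strings has been disputed several times. Anderson \cite{and} took it to be the static parallel-string metric in disguise. Cl\'ement, Gal'tsov and Letelier \cite{CGL} located an error in his argument, and concluded that it describes straight strings with arbitrary constant relative velocities. They solved the equations of motion for two equal strings and, in agreement with \cite{GGL}, reduced the pair to a static or a parallel one. Krasnikov \cite{kras} then found that the metric is discontinuous across its cuts. The reply \cite{CGL2} showed that for parallel strings a suitably placed cut carries no curvature, and asserted that the non-parallel case is similar. Independently of this metric, pairs of strings have been obtained by cutting and gluing \cite{gott,hel}, while 't~Hooft \cite{hooft} and van de Meent \cite{meent} have studied the holonomies of general straight strings and the outcome of a single collision.

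We know of no earlier construction of a spacetime with any number of strings in generic motion, nor of a determination of the systems which can avoid collisions. We shall first show that the Letelier-Gal'tsov metric fails in the generic case, and replace it by an exact solution. We shall then prove our main result: under natural conditions of regularity, $N$ strings of any positive tensions can avoid one another forever only if they all share one direction. This is the form which the alternative ``static or parallel'' of \cite{CGL} takes for a general system. It is an effect of gravity, for the statement is false for test strings as soon as $N\ge3$.
\\

Near a straight string of deficit angle $\delta_i=8\pi\lambda_i$, with $0<\delta_i<2\pi$, the metric is
\be\label{cone}
ds^2=dt^2-dz^2-dr^2-(1-\delta_i/2\pi)^2r^2d\theta^2 .
\ee
The line element of \cite{letgal} is
\be
ds^2=dt^2-dz^2-dZ\,d\ol Z,\qquad
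Z=\int_{\zeta_0}^{\zeta}\prod_i(\xi-\alpha_i(t,z))^{-4\lambda_i}\,d\xi ,
\ee
with the strings at $Z_i=Z_{0i}+v_it+w_iz$. A circuit around the $i$th string multiplies $Z-Z_i$ by $e^{-i\delta_i}$ at fixed $t$ and $z$. This is a Galilean transformation, and it changes $ds^2$ by
\be\label{jump}
-2\,{\rm Re}\left[(e^{-i\delta_i}-1)\,d(Z-Z_i)\,d\ol Z_i\right].
\ee
If ${\rm Im}(v_i\ol w_i)\ne0$, then $Z-Z_i$ and $Z_i$ are independent complex coordinates, and the quadratic form (\ref{jump}) has signature $(2,2)$. Such a form cannot vanish on a three-dimensional subspace. The two banks of \emph{any} cut therefore carry different induced metrics, and cannot be glued. For the pair considered in \cite{CGL} this is the generic case, in which the strings meet at one event and cannot be made static or parallel.
\\

The remedy is to use Poincar\'e transformations from the start. Let $P_1,\dots,P_N$ be timelike planes in Minkowski space $(V,\eta)$, in one of the following two situations.
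\begin{itemize}
\item[(a)] No two planes share a direction, so that each pair meets at one event. This is the generic case. We take for $\Omega$ a half-space $t\le T$ containing none of these events.
\item[(b)] The planes are disjoint, no two are parallel, and all contain one direction $e$, which may be timelike, spacelike or null. We take $\Omega=V$.
\end{itemize}
\emph{If $\delta=\max\delta_i$ is less than a constant depending on the $P_i$ and $\Omega$, there is a smooth flat metric on $\Omega\setminus\bigcup P_i$ which has the form (\ref{cone}) near each $P_i$, in its rest frame, and equals $\eta+O(\delta)$ uniformly.}

We follow the Ehresmann-Thurston method of deforming a holonomy \cite{CEG}, with control at infinity. For a generic $z$-axis, each plane $t,z={\rm const}$ in $\Omega$ meets the strings in $N$ distinct points. The complement of the strings is thus a bundle of punctured planes over a contractible base, and its fundamental group is freely generated by loops $m_i$ around the strings. Let $R_i(\phi)$ be the rotation by $\phi$ about $P_i$, and $\theta_i$ the angle around $P_i$ in its rest frame. Since there are no relations to satisfy, $H(m_i)=R_i(-\delta_i)$ defines a representation of this group.

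Let $w$ stand for the point $x\in V$ in case (a), and for its class in $V/\R e$ in case (b). Compactify $w$-space to a hemisphere by $w\mapsto(w,1)/\sqrt{1+|w|^2}$. In both cases the closures of the strings are disjoint in the compact closure of $\Omega$. Cover the latter by disjoint tubular neighbourhoods $U_1,\dots,U_N$ of the strings, and by finitely many small balls $U_\alpha$, $\alpha>N$, whose closures avoid the strings. Let $\chi_\alpha$ be a subordinate partition of unity, smooth on the hemisphere, so that $\chi_i=1$ near $P_i$. In the universal cover of the complement of the strings, choose a lift of each ball, and the lift of $U_i\setminus P_i$ which is invariant under $m_i$. On these lifts put
\be
X_i=R_i(-\delta_i\theta_i/2\pi)\,x\quad(i\le N),\qquad X_\alpha=x\quad(\alpha>N),
\ee
and extend to the other lifts by $X_\alpha\circ\gamma=H(\gamma)X_\alpha$. The metric is
\be\label{metric}
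ds^2=\eta(dX,dX),\qquad X=\sum_\alpha\chi_\alpha X_\alpha .
\ee
As $H(\gamma)$ is affine and $\sum\chi_\alpha=1$, we have $X\circ\gamma=H(\gamma)X$. Hence (\ref{metric}) is single-valued, and it is flat wherever $dX$ is invertible. Where $\chi_i=1$ it reduces to (\ref{cone}). The remaining region has compact closure away from the strings, so it can be lifted into a compact set, on which only finitely many $\gamma$ occur and the relevant $\theta_i$ are bounded. There $d\chi_\alpha$ and $d\theta_i$ are $O(1/(1+|w|))$, while $X_\alpha-x=O(\delta(1+|w|))$ and $dX_\alpha=1+O(\delta)$. Therefore
\be\label{est}
dX=\sum_\alpha\chi_\alpha\,dX_\alpha+\sum_\alpha(X_\alpha-x)\,d\chi_\alpha=1+O(\delta),
\ee
which proves the assertion. The holonomy around $m_i$ is exactly a rotation about the prescribed plane $P_i$. For small $\delta$ the coordinate $t$ is a time function, so there are no closed causal curves.
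\\

We now drop all smallness assumptions and ask which systems can last forever. Let $M$ be a connected, simply connected four-manifold containing disjoint closed surfaces $\Sigma_1,\dots,\Sigma_N$, with union $\Sigma$. Let $M\setminus\Sigma$ carry a flat Lorentzian metric, locally of the form (\ref{cone}) near $\Sigma_i$, with $0<\delta_i<2\pi$. We assume the following.
\begin{itemize}
\item[(i)] \emph{Completeness.} Each $\Sigma_i$ is a complete Minkowski plane, and a geodesic of $M\setminus\Sigma$ can be continued indefinitely unless it runs into a string.
\item[(ii)] \emph{Separation.} There is $r_0>0$ such that a geodesic leaving a string orthogonally travels a distance at least $r_0$ before meeting a string.
\item[(iii)] \emph{Bounded blueshift.} For some positive definite metric on $M\setminus\Sigma$ (for instance that defined by a family of observers), parallel transport along any geodesic segment of $M\setminus\Sigma$ changes norms by at most a fixed factor $\Lambda$.
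\end{itemize}
\emph{Then $M\setminus\Sigma$ carries a non-zero parallel vector field which is tangent to all the strings.}

The solutions (\ref{metric}) of case (b) satisfy these assumptions for small $\delta$. Condition (ii) holds because the metric is exactly conical within a fixed distance of each $P_i$, and (i) follows once geodesics are known to have bounded coordinate velocity. So it suffices to prove (iii) for the coordinate norm. Cover the hemisphere by the interiors of the regions $\chi_i=1$ and by finitely many balls away from the strings. Along a piece of geodesic lying in one of these sets, parallel transport is $1+O(\delta)$. This follows in a ball from (\ref{est}), and near a string from the fact that $\theta_i$ varies by less than $2\pi$.

Suppose now that along a geodesic the transport has stayed within $\varepsilon$ of the identity. Since it fixes $e$, the projected curve in $V/\R e$ has a constant direction up to $O(\varepsilon)$. This curve stays within spherical distance $O(\varepsilon)$ of its tangent line at the point nearest the origin, and a line has spherical length at most $\pi$. For a small fixed $\varepsilon$ the geodesic thus consists of at most $n$ pieces of the above kind, with $n$ independent of the geodesic and of $\delta$. The transport is then $1+O(n\delta)$, which is within $\varepsilon/2$ of the identity for small $\delta$. By continuity this bound holds along the whole geodesic.
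\\

The main result recalls Frankel's theorem \cite{frankel} that, in positive curvature, compact totally geodesic submanifolds of complementary dimensions intersect. His proof minimizes a distance, which is not possible in Lorentzian signature. We shall instead move complete planes and lines parallel to themselves until they are stopped by the strings.

By (ii), each string is the axis of an immersed \emph{tube} $r<r_0$ of the model (\ref{cone}), which meets no string off its axis. For a vector $y$ in a tube, let $|y^\perp|$ be the length of its component normal to the string. Any two points off the axis are joined within the tube by a geodesic which misses the axis. By (iii), $|y^\perp|$ is therefore bounded, throughout the tubes, by a constant times the norm of $y$.

Let $E\subset V$ be a line or a timelike plane through the origin, and $F:E\to M\setminus\Sigma$ an affine (totally geodesic) map. We identify $V$ with the tangent space at $F(0)$, with its positive norm $\|\cdot\|$, and by parallel transport with the other tangent spaces along $F$. For $x\in E$ and $y\in V$, consider the geodesic issuing from $F(x)$ with tangent $y$. If it first meets $\Sigma$ at parameter $1$, we call $(x,y)$ a \emph{hit}. Developed along this geodesic, the string becomes a timelike plane $S\subset V$ through $x+y$, the \emph{image} of the hit. Put
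\be
\rho(y)=\inf\{h>0:\ (x,hy)\hbox{ is a hit for some }x\},\qquad K=\{y:\rho(y)>1\}.
\ee
The value $\rho(y)$ measures how far the affine strip $E+[0,h)y$ extends in $M\setminus\Sigma$, so it depends only on $y$ modulo $E$, and we regard $K$ as a subset of $V/E$. If $\rho(y)$ is finite we say that the \emph{ray} $y$ ends at $\rho(y)y$. We call $F$ a \emph{flat} if $K$ contains a neighbourhood of $0$. For $y\in K$, the end points of the above geodesics form a displaced map $F_y$.

The tube containing a hit is reached from $F(0)$ by two geodesic segments. By (iii) there is thus a constant $\ell>0$ such that, for the images of all hits,
\be\label{gap}
|y^\perp|\le r_0\|y\|/\ell\qquad\hbox{for every }y\in V.
\ee
Allowing for a third segment, we can take the same $\ell$ for all the $F_y$, the norm on $V$ being carried along by parallel transport. This is the only use of (iii). We now establish four properties of flats.
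\\

(A) \emph{Deform a hit $(x,y)$ continuously, keeping $x+y$ on its image. Either it remains a hit with this image, or at some stage it is obstructed by a hit $(x,\kappa y)$ with $(1-\kappa)\|y\|\ge\ell$.}

A geodesic meets a string transversally, so a hit persists under small deformations. Consider the first stage at which it ceases to be a hit. On approaching this stage the end points converge in the string, by (i). The final portion of the geodesic, with parameter $s$ such that $(1-s)|y^\perp|<r_0$, lies in the tube and converges there. The limit of $y^\perp$ is not zero, since otherwise $F(x)$ would lie on the string. So the limit of this portion avoids $\Sigma$ except at its end point. If the limiting geodesic did not meet $\Sigma$ for $s<1$, it would exist by (i), would contain this portion, and would be a hit. It therefore meets $\Sigma$ at some $\kappa$ with $(1-\kappa)|y^\perp|\ge r_0$, and (\ref{gap}) gives the result.
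\\

Call a hit $(x,hy)$ \emph{low} if $(h-\rho(y))\|y\|<\ell$. By (A), a low hit can be slid without obstruction along any path in $S\cap(E+\R_+y)$ on which $h$ does not increase. If the image of some low hit contains the directions of $E$, sliding along $E$ shows that all the geodesics of the ray hit this string, at $h=\rho(y)$. We then say that the ray ends on a \emph{parallel string}. If $\rho(y)$ is finite and this does not happen, we say that the ray ends on a \emph{wall}.

(B) \emph{If $E$ is a plane and a ray ends on a wall, the images of all its low hits share with $E$ one and the same direction, which we call the label of the wall. The label is constant under deformations of $F$ and $y$ during which the ray ends on a wall and $\rho$ varies continuously. For a line in $F$ whose direction is not the label, the ray $y$ also ends on a wall, at the same point.}

Indeed, $S\cap(E+\R_+y)$ has dimension at least one. On it $h$ must be constant, or we could slide the hit below $\rho(y)$. It is therefore a complete line parallel to $E$, consisting of hits. Two such lines with different directions would cross above the same $x$. They would then have the same $h$ and the same image, which would be parallel to $E$. This proves the first statement. The second holds because $S$ is transverse to $E+\R y$, so that a low hit persists, and stays low, under a small deformation. For the third, a line of $F$ with another direction crosses beneath each of the lines of low hits, and the images of these hits do not contain its direction.
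\\

(C) \emph{Let $C\subset V/E$ be an open convex neighbourhood of $0$ in which no ray ends on a parallel string. Then $K\cap C$ is open and convex.}

Represent $V/E$ by a complement of $E$. Take independent $y_1,y_2\in K\cap C$, and lengthen them slightly within $K\cap C$. Let $\Delta$ be the triangle with vertices $0,y_1,y_2$, and $\varphi$ the linear function on its plane with $\varphi(y_1)=\varphi(y_2)=1$. On $\Delta$ we have $\varphi(y)\ge k\|y\|$ for some $k>0$. Suppose that there are hits with $y\in\Delta$, and choose one for which $\varphi$ exceeds its infimum over such hits by less than $k\ell$. An obstruction would lower $\varphi$ by at least $k\ell$. So by (A) this hit can be slid freely as long as $y$ stays in $\Delta$ and $\varphi$ does not increase.

If its image were parallel to $E$, sliding along $E$ would give a ray ending on a parallel string in $C$. The projection of the image to $V/E$ therefore has codimension at most one, and contains a line through $y$ in the plane of $\Delta$. Following this line in a direction in which $\varphi$ does not increase, we reach a hit on one of the sides $[0,y_1]$, $[0,y_2]$. This is impossible, so $K\cap C$ is convex. It is open because it contains a neighbourhood of $0$ and each of its points can be pushed outwards.

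A ray ending on a parallel string gives a hit with $x=0$. For $y\in K$, a thin convex neighbourhood of $[0,y]$ therefore satisfies the hypothesis of (C), and $F_y$ is again a flat. We call the passage from $F$ to $F_y$ a \emph{step}. Steps are reversible.
\\

(D) \emph{With $C$ as in (C), a polygonal path in $C$ which starts in $K$, and along which the flat can be moved by steps, stays in $K$. Nor can such a path terminate on a parallel string at a point of $C$.}

Otherwise let $y$ be the first point of the path outside $K$. By (C) the segment $[0,y)$ lies in $K$, and the points $y'\in K$ near $y$ form a convex set, on which $F_{y'}$ is determined by continuation from the path. If the path reaches a flat at $y$, the ray thus continues beyond $y$, so that $y\in K$. If it reaches a parallel string, the ray ends on this string at $y$. Both are contradictions.
\\

The positivity of the tensions enters at the next stage. Start from a plane flat parallel to a given string, in its tube. Let $B$ be the set of all flats, regarded as parametrized maps, obtained from it by steps orthogonal to $E$, together with the parallel strings on which their rays end. Displacement makes $B$ a connected, locally Euclidean surface. The parallel strings are its conical points, each with a positive deficit and each the centre of an immersed disc of radius $r_0$.

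(E) \emph{All walls on which rays from the flats of $B$ end have the same label.}

A point $b$ added to $B$ by metric completion lies at distance at least $r_0$ from the conical points. Take $F\in B$ within $r_0/4$ of $b$, and apply (C) and (D) to the disc of radius $r_0/2$. They show that near $b$ the surface is an open convex region of the Euclidean plane.\footnote{Distinct points of this region close to $b$ give distinct flats. Displacement is locally one-to-one, so the identifications are discrete. If they accumulated at $b$, one of them would be a non-trivial motion fixing $b$ and locally preserving the region. It would be a reflection, whose interior fixed points contradict local injectivity.} Its boundary points are the ends of the rays which end on walls, and by (B) the label is a locally constant function on the boundary. The completion $\ol B$ is thus a complete surface of non-negative curvature with convex boundary. Now a complete Alexandrov space of non-negative curvature with disconnected boundary is isometric to the product of a boundary component and an interval (\cite{yam}, Theorem 17.3). Such a surface has no conical point, whereas $B$ has at least one. Hence the boundary of $\ol B$ is connected or empty, which proves (E).

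As an illustration, take three test strings moving generically within three parallel spatial planes. They never meet. For the middle one $B$ is a strip, whose two edges, due to the outer strings, have different labels. A strip has no room for a conical point, so this arrangement cannot survive when the strings gravitate.
\\

Let $B_1$ be the surface associated with $\Sigma_1$. Let $e$ be the label of its walls, or any direction tangent to $\Sigma_1$ if it has none. Take a line $L_0$ of direction $e$ in the tube of $\Sigma_1$, off the axis, and let $Q$ be the family of line flats obtained from $L_0$ by steps. From each $L\in Q$ some ray ends on a parallel string. Otherwise (D), with $C=V/E$, would be contradicted by the path leading from $L$ back to $L_0$ and on to $\Sigma_1$. The heart of the proof is the following.

(F) \emph{No ray from a line of $Q$ ends on a wall.}

Suppose that one does. Advancing along it, we find $L\in Q$ with a ray ending on a wall at $y_0$, where $\|y_0\|<\ell/8$. Here $E=\R e$, and we use the quotient norm on the three-dimensional space $V/E$, for which (\ref{gap}) still holds for parallel strings. Let ${\cal P}\subset V/E$ be the non-empty set of points at which rays from $L$ end on parallel strings. The image of the string at $y\in{\cal P}$ projects to a line $y+\R u$. By (\ref{gap}), paths which leave the ray $y$ within distance $\ell$ of this line, and stay that close without meeting it, run inside the tube and so consist of steps. In particular $\|y\|\ge\ell/2$ on ${\cal P}$, for otherwise the ray $y_0$ would run in a tube beyond $y_0$, and could not end there on a wall.

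By (C), the part of $K$ in the ball of radius $\ell/2$ is convex, with $y_0$ on its boundary. Choose an affine function $f$, positive on this set, with $f(y_0)=0$ and $\|df\|=1$. Then $0<f(0)<\ell/8$. If $C$ is any open convex set containing $0$ and $y_0$ and disjoint from ${\cal P}$, then
\be\label{pos}
f>0\quad\hbox{on }K\cap C ,
\ee
because the segment joining a point of $K\cap C$ to $y_0$ lies in $K$ up to $y_0$.

Let $c_*=\inf_{\cal P}f$, which for the moment may be $-\infty$, and take any $c>\max(c_*,f(0))$. Let $R\ge\ell/2$ be the infimum of $\|y\|$ over the points of ${\cal P}$ with $f<c$, and choose such a point $y$ with $\|y\|<R+\ell/8$. The set $C=\{f<c,\ \|\cdot\|<R\}$ satisfies the conditions for (\ref{pos}). Put
\be
y''=y-\frac{\ell}{2}\,\frac{y}{\|y\|},\qquad y'=y''+p,\qquad \|p\|<\frac{\ell}{4},\quad df(p)=-\frac{\ell}{5},
\ee
with $p$ chosen so that the segment $[y'',y']$ misses the line $y+\R u$. The point $y''$ lies on $[0,y)$, so $y''\in K$ and $f(y'')<c$. The segment lies in $C$, and within $3\ell/4$ of $y$, so it is a step. By (D) and (\ref{pos}),
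\be\label{key}
y'\in K,\qquad 0<f(y')<c-\ell/5 .
\ee
Thus every $c>\max(c_*,f(0))$ exceeds $\ell/5$. As $f(0)<\ell/8$, it follows that $c_*\ge\ell/5$, and the half-space $C_*=\{f<c_*\}$ also satisfies the conditions for (\ref{pos}).

Now take $c=c_*+\ell/10$ in (\ref{key}), so that $y'\in K\cap C_*$, and orient $u$ so that $df(u)\le0$. The half-line $y'+\R_+u$ lies in $C_*$ and in the tube, at a constant distance from the axis. By (D) it lies in $K$, and (\ref{pos}) then forces $df(u)=0$. The same argument now applies to $-u$. So the open convex set $K\cap C_*$ contains the whole line $y'+\R u$, and is therefore invariant under translations along $u$.

The displaced lines over $K\cap C_*$ consequently assemble into plane flats, parallel to the string at $y$. The plane through $y'$ lies in the tube of this string, and so belongs to its surface $B'$, up to a shift of the parameter. By convexity so does the plane through $L$. The ray $y_0$ from the latter plane ends at $y_0$, and its low hits include hits from $L$, whose images do not contain $e$. It thus ends on a wall whose label is not $e$. By (E), no wall of $B'$ has the label $e$.

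Next we retrace the steps from $L$ to $L_0$. Suppose that a line lies in a plane of $B'$, and makes a step. The plane can make the same step. Indeed, if its ray ended first, on a parallel string or on a wall, the ray from the line would end at the same point, by (B) in the second case. Hence $L_0$ lies in a plane of $B'$. The ray from $L_0$ to $\Sigma_1$ ends on a parallel string, so the ray from this plane cannot end on a wall, and it must end on $\Sigma_1$ as a parallel string. Therefore $B'$ coincides with $B_1$, up to parametrization, and $B_1$ has a wall whose label is not the direction of $L_0$. This contradicts the choice of $e$, and proves (F).
\\

The main result follows. By (F), a ray from a line of $Q$ can end only on a parallel string, and then all its geodesics end there. So every geodesic segment of $M\setminus\Sigma$ which starts on a line of $Q$ defines a step, and if such a geodesic reaches a string, the transported vector $e$ is tangent to that string. Along any polygonal path, $e$ therefore arrives tangent to each string which it approaches, and is unchanged by a circuit around it. Since $M$ is simply connected, such circuits generate the fundamental group of $M\setminus\Sigma$. Hence $e$ extends to a parallel vector field tangent to all the strings. Its orbits are complete, being the lines of $Q$ and lines in the strings.
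\\

Thus an eternal system obeying (i)--(iii) is invariant under a translation, whatever the number and the tensions of its strings. If $e$ is timelike, the spacetime is static, and the strings are skew or parallel lines in a conical three-space. If $e$ is spacelike, the strings are all parallel, and the problem is that of point particles in $2+1$ gravity. If $e$ is null, we have the $N$-string version of the ``luminal'' case of \cite{CGL}. The metrics (\ref{metric}) realize all three possibilities for every $N$. A system without such a symmetry can exist for an infinite time in the past, as case (a) shows, but it cannot be continued forever in a regular way: its strings must collide or come arbitrarily close, or the spacetime must be incomplete or have unbounded blueshifts.
\\

Two limitations should be noted. The construction (\ref{metric}) requires small tensions, with a bound which is not uniform in the configuration or in $T$, and it says nothing about what follows a collision, where the strings cannot simply go on as before \cite{hooft,meent}. The main result holds for all tensions, but we do not know whether condition (iii), which provides the uniform estimate (\ref{gap}), can be removed.

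\end{document}
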